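# Emulating nonlinear partial differential equation boundary value problems with far fewer runs than inputs

Claude

*Autonomous unpublished manuscript*

## Abstract

Mesh-based solvers for nonlinear partial differential equations (PDEs) are expensive, and the number of runs needed to emulate them usually grows quickly with the number of inputs. We show that it need not when the inputs act locally. Consider a code with $N$ unknowns and $p$ equally important inputs that follows a regular solution branch of unknown local equations with polynomial nonlinearity. We place a Gaussian process prior on the residual of these equations in each cluster of mesh nodes, and we predict by making the total posterior variance small. A number of random runs that is polylogarithmic in $p$, $N$ and $1/\varepsilon$ then gives error $\varepsilon$ at all inputs simultaneously. This covers unsteady two-dimensional Navier–Stokes flow at any fixed Reynolds number.

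For steady semilinear systems with coefficients that are only bounded in space, including the Navier–Stokes equations, we also prove that local solution sets have Kolmogorov widths decaying faster than any power. As a consequence, $p^{o(1)}(\log N)^{C}$ runs yield an emulator with uniform error $N^{-b}$, whose prediction cost is polynomial in $p$ times an arbitrarily small power of $N$. Emulators that predict within the span of the observed fields can require $p/2$ runs.

## 1 Introduction

A PDE-based computer model returns a whole field at each run, and each run is costly. Emulation is hardest when the equation is nonlinear and there are many inputs of equal importance, such as a viscosity or a load specified separately in each of $p$ subregions. This article asks how many runs are needed to predict the entire field of such a model, at every input, when the code is a black box.

One approach fits Gaussian processes (GPs) with shared hyperparameters to the node outputs (Gu and Berger, 2016), or fits GPs to principal component scores (Higdon et al., 2008). The predictions are linear combinations of the observed fields, which can force the number of runs to grow linearly in $p$. Sung et al. (2023) allow the weights to vary between clusters of mesh nodes. Their mesh-clustered GP (mcGP) performs well on diffusion, flow and stress problems, but each cluster remains a regression on all $p$ inputs. Another approach exploits holomorphy in the inputs (Chkifa et al., 2015; Cohen and DeVore, 2015). Its dimension-independent rates are algebraic and rely on inputs of decaying importance. Over classes of general holomorphic maps, algebraic rates are optimal (Adcock et al., 2024).

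In this paper, we keep the clustered form of the mcGP predictor and change what the GP describes. The solution in a cluster depends on every input, but the *equations* in that cluster depend on only a few. We therefore model the residual of the equations, which every run reveals to be zero, and we choose the weights of all clusters jointly. We prove two main results.

1. **Number of runs.** For local polynomial equations on a regular branch, polylogarithmically many random runs give uniform accuracy (Theorem 4.1 and Corollary 4.2). The equations need not be identifiable from the data, and no nonconvex problem has to be solved globally.
2. **Number of runs and speed together.** For steady semilinear systems in rough media, the clusters can be large. For every $a>0$, $O(pN^a)$ clusters and $p^{o(1)}(\log N)^C$ runs suffice (Theorem 4.4). The key is a new approximation theorem for local solutions of nonlinear equations (Theorem 4.3).

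Several lines of work are related. Polylogarithmic sample sizes are known for learning the source-to-solution map of a *linear* elliptic equation (Boullé et al., 2023; Schäfer and Owhadi, 2024). Hosseini et al. (2025) learn a nonlinear local equation with kernels and then invert it. Their method is the closest to ours, but their error bounds are of scattered-data type and they do not aim at a fast emulator. Describing a system by the span of observed solutions goes back to Willems et al. (2005).

Exponentially accurate local approximation spaces are known for linear equations with rough coefficients (Bebendorf and Hackbusch, 2003; Babuška and Lipton, 2011; Målqvist and Peterseim, 2014). Localized reduced models compute such spaces by solving problems on subdomains (Buhr and Smetana, 2018; Discacciati et al., 2024), as do their nonlinear versions (Smetana and Taddei, 2023). Our emulator uses only complete runs. We know of no earlier superalgebraic local width bound for nonlinear equations with rough coefficients, and of no comparable bound on the number of runs.

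Section 2 states the setting, and Section 3 constructs the emulator. Section 4 gives the error analysis, Section 5 treats examples, and Section 6 discusses limitations. All proofs are in the Supplementary Materials that follow.

## 2 Nonlinear PDEs and mesh-based numerical methods

Let $x\in\chi=[-1,1]^p$. A mesh-based method writes the numerical solution as $u(s;x)=\sum_{j=1}^N\beta_j(x)v_j(s)$ and obtains the nodal vector $\beta(x)$ from $N\ge2$ equations
$$\mathcal R(\beta;x)=0. \tag{1}$$
Different components and time levels count as different nodes. Our target is $\beta(x)$. We write $|\cdot|$ for the Euclidean norm, and $E_\rho$ for the set of complex points at sup-distance less than $\rho$ from $E$.

Split the nodes into disjoint clusters $I_1,\dots,I_K$. The equations indexed by $I_k$ involve only the nodes in a set $D_k\supset I_k$ and the inputs in a set $J_k$ of fixed size $q\le p$. These sets are known from the mesh and from the description of the inputs. A few global inputs may belong to every $J_k$.

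Fix $\rho\in(0,1]$ and a kernel $\Phi(z,z')=\langle\psi(z),\psi(z')\rangle_{\ell^2}$ on $[-1,1]^q$. We assume that $\Phi(z,z)\ge1$ and that $\psi$ is holomorphic and bounded on $([-1,1]^q)_\rho$. Examples are $1+z\cdot z'$, $\exp(z\cdot z')$, and the Chebyshev kernel $\prod_{a\le q}\sum_{i\ge0}\theta^{-2i}T_i(z_a)T_i(z'_a)$ with $\theta>1$. Any function analytic on the cube lies in the reproducing kernel Hilbert space (RKHS) of the last kernel once $\theta$ is close enough to 1.

For a fixed degree $r\ge1$, put
$$\Psi_k(\beta,x)=(1,\beta_{D_k})^{\otimes r}\otimes\psi(x_{J_k}).$$
Let $S\ge N+p$.

**Assumption 1 (local polynomial equations).** For $j\in I_k$, $\mathcal R_j(\beta;x)=\langle a_j,\Psi_k(\beta,x)\rangle$ for some unknown $a_j$ with $\|a_j\|\le S$.

**Assumption 2 (regular branch).** The map $\beta(x)$ solves (1) and extends holomorphically to $\chi_\rho$ with $|\beta(x)|\le S$. Moreover, $\|\partial_\beta\mathcal R(\beta(x);x)^{-1}\|\le S$ for $x\in\chi$.

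Assumption 1 says that the equations are polynomial in the nodal values, with coefficients in the RKHS of $\Phi$. Only $\log S$ will matter, so powers of $N$ are harmless. The radius $\rho$, however, is regarded as fixed. The branch need not be the only solution of (1).

Our second result concerns the following finite element problems. Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected Lipschitz polyhedron. It carries a shape-regular quasi-uniform simplicial mesh of size $h\le p^{-1/d}/2$. Let $V$ be a product of continuous Lagrange spaces of fixed degrees. The *primal* components are measured in $H^1$ and may be required to vanish on part of the boundary. The others, such as a pressure, are measured in $L^2$.

Let $\mathcal Dv$ collect all components of $v$ and the gradients of the primal ones. Put $\|v\|_E=\|\mathcal Dv\|_{L^2(E\cap\Omega)}$ and $\|v\|=\|v\|_\Omega$. The code solves
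$$\mathcal B_x(u,v)+\mathcal N_x(u;v)=0\quad\text{for all }v\in V,\qquad \mathcal B_x(u,v)=\int_\Omega \mathcal Dv^{T}A(s;x)\,\mathcal Du\,ds. \tag{2}$$
Here $\mathcal N_x$ is an integral of terms that are polynomial in $\mathcal Du$ and linear in $\mathcal Dv$. It includes the load.

**Assumption 3 (steady semilinear systems).** For a constant $M$:

- (a) All coefficients are measurable in $s$. On each open cube of side $p^{-1/d}$ they depend only on a known set of $q$ inputs. As functions of those inputs, they have RKHS norm at most $M$ for almost every $s$.
- (b) Each term of $\mathcal N_x$ has $n_1$ undifferentiated primal factors and $n_2$ other factors, the test function included, with $n_1+3n_2\le5$.
- (c) $\mathcal B_x:V\to V'$ has an inverse of norm at most $M$ for every $x\in\chi$.
- (d) $u(x)$ is a continuous branch of solutions with $\|u(x)\|\le M$, on which the linearization of (2) has an inverse of norm at most $M$.

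Condition (b) admits $u^3v$ and $(u\cdot\nabla u)\cdot v$. Condition (d) is the usual nonsingular branch condition (Brezzi et al., 1980). No spatial smoothness of the coefficients is assumed.

## 3 Mesh-clustered Gaussian process emulator of the residual

### 3.1 Model specification

Draw $x_1,\dots,x_n$ independently and uniformly from $\chi$. The code returns vectors $y_i$ with $|y_i-\beta(x_i)|\le\tau$, and the solver errors are otherwise arbitrary. For $j\in I_k$, give $\mathcal R_j$ a centered GP prior with covariance
$$\kappa_k\big((\beta,x),(\beta',x')\big)=\big(1+\langle\beta_{D_k},\beta'_{D_k}\rangle\big)^r\,\Phi(x_{J_k},x'_{J_k}).$$

Condition on the value zero at each $(y_i,x_i)$, with nugget $\lambda^2>0$. The posterior mean vanishes, and the posterior variance is
$$\sigma_k^2(\beta,x)=\min_{c\in\mathbb R^n}\Big\{\Big\|\Psi_k(\beta,x)-\sum_ic_i\Psi_k(y_i,x_i)\Big\|^2+\lambda^2|c|^2\Big\}. \tag{3}$$
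Put $\sigma^2=\sum_k\sigma_k^2$. A small value of $\sigma(\beta,x)$ means that the runs certify $\beta$ as a near-solution at $x$.

Let $F_k(\beta,x)$ be the projection of $(\Psi_k(\beta,x),0)$ onto the orthogonal complement of the $n$ vectors $(\Psi_k(y_i,x_i),\lambda e_i)$, where $(e_i)$ is the standard basis of $\mathbb R^n$. With $F=(F_1,\dots,F_K)$, we have $\sigma=\|F\|$.

### 3.2 Prediction

As in mcGP with hard assignments, predictions are taken from
$$\mathcal W=\Big\{\beta:\ \beta_{I_k}=\sum_{i=1}^nc_{ki}\,(y_i)_{I_k}\ \text{ for all }k\Big\}.$$
We make $\sigma$ small over $\mathcal W$ by predictor–corrector continuation from the first run.

**Algorithm 1.** Given $x\in\chi$ and an order $\ell$, set $\Delta=\rho/(64\ell)$ and $T=\lceil4\ell/\Delta\rceil$.

1. Set $\beta^{(t)}=y_1$ for $t=T+1,\dots,T+\ell$.
2. For $t=T,T-1,\dots,0$, put $x^{(t)}=x_1+e^{-t\Delta}(x-x_1)$ and compute
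$$\tilde\beta=\sum_{i=1}^\ell(-1)^{i+1}\binom{\ell}{i}\beta^{(t+i)},\qquad \beta^{(t)}\in\operatorname*{argmin}_{\beta\in\mathcal W}\big\|F(\tilde\beta,x^{(t)})+\partial_\beta F(\tilde\beta,x^{(t)})(\beta-\tilde\beta)\big\|.$$
3. Return $\hat\beta(x)=\beta^{(0)}$.

The algorithm solves $O(\ell^2)$ linear least squares problems in the $Kn$ weights $c_{ki}$. They are formed from $\kappa_k$ and its derivatives. Hence they involve the outputs only through the Gram matrices of $y_1,\dots,y_n$ on the sets $D_k\cap I_l$, which are computed once.

## 4 Error analysis of the emulator

Let $m(L)$ be the least integer with the following property: for every $k$, some subspace of dimension at most $m(L)$ is within distance $e^{-L}$ of $\beta(x)_{D_k}$ for all $x\in\chi$. The emulator does not need to know these subspaces.

**Theorem 4.1.** *Under Assumptions 1 and 2, there are constants $C_1,C_2,C_3$, depending only on $q,r,\rho,\Phi$, with the following property. For $\varepsilon,\delta\in(0,1)$, set*
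$$\ell=\lceil C_1\log(S/\varepsilon)\rceil,\qquad L=C_2\,\ell\log(2p),\qquad\lambda=e^{-L}.$$
*Suppose that $\sqrt n\,\tau\le\lambda$ and*
$$n\ge C_3\big\{L^q(1+m(L))^r+\log(K/\delta)\big\}.$$
*Then, with probability at least $1-\delta$,*
$$|\hat\beta(x)-\beta(x)|\le\min\big\{\varepsilon,\ S^{C_3}\sigma(\hat\beta(x),x)\big\}\qquad\text{for all }x\in\chi.$$

The second bound makes the posterior standard deviation an a posteriori error certificate for the deterministic code. Since $m(L)\le\max_k|D_k|$, taking each node as its own cluster gives the following.

**Corollary 4.2.** *If each equation involves a bounded number of nodes, then*
$$n=O\big(\{\log(2p)\log(S/\varepsilon)\}^q+\log(N/\delta)\big)$$
*runs suffice in Theorem 4.1.*

This corollary saves runs but not prediction time, because $K=N$. A fast emulator needs large clusters on which $m(L)$ is still small. The next theorem provides them. Write $Q(t)$ for the open cube of half-side $t$ about a given center, and put
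$$\gamma=1-\frac1{3d+5}.$$
From here on, constants may depend on $\Omega$, $M$, $q$, $\Phi$, the type of element and the mesh regularity, but not on $p$ or $N$.

**Theorem 4.3.** *Under Assumption 3(a)–(c), there are constants $C_0,C$ with the following property. Let $L\ge g\ge1$ and $R\le\min\{p^{-1/d}/2,\ e^{-C_0g}\}$. For every center there is a subspace $E\subset V$ with*
$$\dim E\le CL^q\exp\{C(L/g)^\gamma\}$$
*such that, for every $x\in\chi$ and every solution $u$ of (2) with $\|u\|\le M$,*
$$\inf_{v\in E}\|u-v\|_{Q(Re^{-g})}\le e^{-L}.$$

For $g=1$, the local Kolmogorov $m$-width is at most $C\exp\{-c(\log m)^{1/\gamma}\}$, which decays faster than any power of $m$. Taking $g$ proportional to $\log N$ gives our second main result.

**Theorem 4.4.** *Suppose that Assumption 3 holds, and fix $a,b>0$. There is a constant $C$, and a clustering of the nodes by their coordinates with $K\le CpN^a$, such that the following holds. If*
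$$n\ge C(\log N)^C\exp\{C(\log2p)^\gamma\}+C\log(1/\delta),\qquad \sqrt n\,\tau\le e^{-C\log N\log2p},$$
*then, with probability at least $1-\delta$, the field $\hat u$ given by Algorithm 1 satisfies*
$$\sup_{x\in\chi}\|\hat u(x)-u(x)\|\le N^{-b}.$$
*After $O(Nn^2+Kn^3)$ preprocessing operations, the weights for a new input cost $O((Kn)^3\log^2N)$ operations. Each nodal value then costs $O(n)$.*

Since $\gamma<1$, the number of runs is smaller than any power of $p$. The next proposition shows that both clustering and randomization are needed.

**Proposition 4.5.** *Let $p$ be a multiple of 8. There is a family of one-dimensional problems, satisfying Assumption 3 with fixed constants, for which:*

1. *for one member, every subspace of dimension at most $p/2$ is at distance at least $1/\sqrt2$ from some solution;*
2. *for every fixed design with $n\le p/16$ and every predictor, some member and some input give an error of at least $1/1536$ at a node.*

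Part 1 applies to shared-hyperparameter GPs, principal component GPs and global reduced bases.

## 5 Examples

### 5.1 Semilinear diffusion

Consider $-\nabla\cdot(A\nabla u)+cu^3=f$ with zero boundary values, where $A$ is uniformly elliptic, $c\ge0$, and Assumption 3(a) holds. The principal part and the linearization are coercive, and the energy estimate bounds $u$. Hence Theorem 4.4 applies with no further condition.

### 5.2 Steady laminar flow

Consider the steady Navier–Stokes equations with an inflow, no-slip walls and a free outflow, discretized by an inf-sup stable Taylor–Hood pair. Flow past a polygonal obstacle is an example. Subtract a Lipschitz lifting of the inflow data, let $\mathcal B_x$ be the Stokes form, and put all other terms in $\mathcal N_x$. Then (b) holds, and so does (c) when the viscosity is bounded above and below.

Theorem 4.4 therefore applies on every uniformly nonsingular branch, with viscosity, drag and body force varying from cell to cell as in (a). The Reynolds number need not be small.

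### 5.3 Unsteady flow

Let $d=2$. Use an inf-sup stable Taylor–Hood pair on a quasi-uniform mesh, with no-slip conditions and one pressure value fixed at zero. On a fixed time interval, with step $\Delta t$ and $u^0=0$, the code solves
$$\frac{(u^t-u^{t-1},v)}{\Delta t}+(\nu\nabla u^t,\nabla v)+\mathfrak b(u^{t-1},u^t,v)-(\pi^t,\nabla\cdot v)+(\nabla\cdot u^t,\varpi)=(f^t,v)$$
for all test pairs $(v,\varpi)$. Here $\mathfrak b(w,u,v)=\frac12(w\cdot\nabla u,v)-\frac12(w\cdot\nabla v,u)$. Suppose that $\nu\ge\nu_0>0$. Suppose also that, on each stencil, $\nu$ and $f^t$ depend on $q$ inputs, with RKHS norm at most $M$ at almost every point. Let $N\ge p$ count all space–time unknowns.

**Corollary 5.1.** *Assumptions 1 and 2 hold with $S=N^C$, where $C$ and $\rho$ do not depend on $N$ or $p$. Hence $O(\{\log(2p)\log(N/\varepsilon)\}^q+\log(N/\delta))$ runs determine the whole trajectory to accuracy $\varepsilon$, uniformly over $\chi$. No smallness of the data and no time-step restriction is needed.*

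## 6 Concluding remarks

A run of a PDE code carries information about every local equation at once. By using this, a clustered GP can emulate a nonlinear model from far fewer runs than it has inputs, with a uniform guarantee.

The results have limitations. The constants deteriorate with the stability of the problem, and hence with the Reynolds number. The guarantees ask for $O(\log(2p)\log(S/\varepsilon))$ accurate digits in the outputs, and operation counts refer to exact arithmetic. We report no numerical experiments. The user must know where each input acts, and the kernel in the inputs must be analytic, which excludes the Matérn family. For unsteady problems we bound the number of runs but prove no gain in prediction time. Whether the factor $\exp\{C(\log2p)^\gamma\}$ in Theorem 4.4 can be replaced by a power of $\log p$ remains open.

## Supplementary Materials

Below, $C$ and $c$ are positive constants that may change from line to line. We use one standard fact about interpolation (Trefethen, 2013, Chapters 8 and 15, applied in each variable). A Hilbert-valued function that is holomorphic and bounded on a fixed complex neighborhood of $[-1,1]^q$ is approximated within $e^{-L}$ by tensor Chebyshev interpolation at $CL^q$ nodes. The Lebesgue constant is at most $CL^q$.

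### S1 Two lemmas on random designs

The determinant argument in the first lemma is adapted from DeVore et al. (2013).

**Lemma S1.** *Let $\Psi$ be a continuous map from $\chi$ to a Hilbert space. Suppose that $\|\Psi\|\le b$ and that $\Psi(\chi)$ lies within $\eta$ of a subspace of dimension $m\ge1$, where $\lambda\le\eta\le b$. Put $Y_i=(\Psi(x_i),\lambda e_i)$ and*
$$d_i(x)=\operatorname{dist}\big((\Psi(x),0),\operatorname{span}\{Y_1,\dots,Y_i\}\big).$$
*With probability at least $1-4^m(3/4)^n$, we have $d_n\le2\sqrt{b\eta}$ on at least half the volume of $\chi$.*

*Proof.* Let $H_i$ be the indicator of $d_{i-1}(x_i)>2\sqrt{b\eta}$. We claim that $\sum_iH_i<2m$.

Otherwise, take $2m$ vectors $Y_i$ with $H_i=1$. Each is at distance more than $2\sqrt{b\eta}$ from the span of the earlier ones, so their Gram determinant exceeds $(4b\eta)^{2m}$. On the other hand, the $m$ largest eigenvalues of their Gram matrix sum to at most $4mb^2$. By the Eckart–Young theorem, the $m$ smallest sum to at most $4m\eta^2$. The arithmetic–geometric mean inequality then bounds the determinant by $(4b\eta)^{2m}$, a contradiction.

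Let $\pi_i$ be the volume fraction on which $d_{i-1}>2\sqrt{b\eta}$. It is nonincreasing in $i$, and it is the conditional probability that $H_i=1$. Hence $\prod_{i\le n}2^{-H_i}/(1-\pi_i/2)$ has mean one. If $\pi_{n+1}>1/2$, this product is at least $4^{-m}(4/3)^n$. Markov's inequality finishes the proof. ∎

The reduction to a segment in the next lemma is due to Brudnyi and Ganzburg (1973). Cohen et al. (2020) use polynomial inequalities for a similar purpose with random training sets.

**Lemma S2.** *Let $G$ be Hilbert-valued and holomorphic on $\chi_\rho$, with $\|G\|\le1$. If $\|G\|\le\eta<1$ on half the volume of $\chi$, then $\sup_\chi\|G\|\le C\eta^{c/\log(2p)}$, where $C,c$ depend only on $\rho$.*

*Proof.* Fix $x\in\chi$ and use polar coordinates about $x$. Some segment $x+t(y-x)$, $0\le t\le1$, in $\chi$ has a closed parameter set $E$ on which $\|G\|\le\eta$ and for which $\int_Ept^{p-1}dt\ge1/2$. Thus $E$ has length at least $1/(2p)$. The restriction $f(t)$ of $G$ to this line is holomorphic within $\rho/2$ of $[0,1]$.

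Let $I\subset[0,1]$ be an interval of length at most $\rho/8$. Suppose that $\|f\|\le\eta'<1$ on a closed subset of $I$ of relative length at least $\alpha$. Choose $k+1$ points of this subset with consecutive gaps at least $\alpha|I|/k$, and interpolate there. The Lebesgue constant on $I$ is at most $(2k/\alpha)^k/k!\le(2e/\alpha)^k$. By Cauchy's estimate, the remainder is at most $4^{-k-1}$. Taking $k=\lfloor\log(1/\eta')/\log(8e/\alpha)\rfloor$ gives
$$\sup_I\|f\|\le5\,(\eta')^{\log4/\log(8e/\alpha)}.$$
This bound is trivial when $k=0$.

Split $[0,1]$ into $\lceil8/\rho\rceil$ equal intervals. On one of them the bound applies with $\alpha=1/(2p)$. Now move to $t=0$ through $O(1/\rho)$ half-overlapping intervals, applying it each time with $\alpha=1/2$. ∎

### S2 Proof of Theorem 4.1

For $|\beta|\le S+1$, the maps $\Psi_k$ and $F$, and their first two derivatives in $\beta$, are bounded by $S^C$. The constants in Steps 1–3 do not depend on $C_1$ or $C_2$.

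**Step 1: the variance controls the residual.** For $j\in I_k$, the vector
$$\tilde a_j=\big(a_j,\ -\lambda^{-1}(\mathcal R_j(y_i;x_i))_{i\le n}\big)$$
is orthogonal to every $(\Psi_k(y_i,x_i),\lambda e_i)$. Hence $\mathcal R_j(\beta;x)=\langle\tilde a_j,F_k(\beta,x)\rangle$ for all $\beta$ and $x$. Since $|\mathcal R_j(y_i;x_i)|\le S^C\tau$ and $\sqrt n\tau\le\lambda$, we have $\|\tilde a_j\|\le S^C$. So $\mathcal R=\mathsf AF$ for a linear map $\mathsf A$ of norm at most $S^C$. Differentiating and using Assumption 2, we obtain
$$|\mathcal R(\beta;x)|\le S^C\sigma(\beta,x),\qquad\|\partial_\beta F(\beta(x),x)v\|\ge S^{-C}|v|. \tag{4}$$

Next, apply the following contraction to the tensor in (3). Restrict the first factor to $I_k$, take the leading coordinate of the next $r-1$ factors, and pair the last factor with $\psi(x_{J_k})/\Phi(x_{J_k},x_{J_k})$. This maps $\Psi_k(\beta,x)$ to $\beta_{I_k}$, and it maps $\Psi_k(y_i,x_i)$ to a multiple of $(y_i)_{I_k}$. Therefore
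$$\operatorname{dist}(\beta,\mathcal W)\le\sigma(\beta,x). \tag{5}$$

**Step 2: the variance is small on the whole branch.** Define $\sigma_k^\circ$ and $F_k^\circ$ using the exact outputs $\beta(x_i)$. Inserting the minimizer for $\sigma_k^\circ$ into (3), and using $\tau\sum_i|c_i|\le\lambda|c|$, gives $\sigma_k\le S^C\sigma_k^\circ$.

By Chebyshev interpolation, the range of $\psi$ lies within $e^{-L}$ of a subspace of dimension $CL^q$. Hence $\Psi_k(\beta(x),x)$ lies within $S^Ce^{-L}$ of a subspace of dimension $CL^q(1+m(L))^r$.

Apply Lemma S1 and take a union bound over $k$. With probability at least $1-\delta$, each $\sigma_k^\circ(\beta(x),x)$ is at most $S^Ce^{-L/2}$ on half of $\chi$. The map $x\mapsto F_k^\circ(\beta(x),x)$ is holomorphic and bounded by $S^C$ on $\chi_\rho$. Lemma S2 therefore gives
$$\eta:=\sup_{x\in\chi}\sigma(\beta(x),x)\le S^Ce^{-cL/\log(2p)}. \tag{6}$$
We work on this event from now on.

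**Step 3: one correction.** Fix $x\in\chi$ and $\tilde\beta$, and put $e=|\tilde\beta-\beta(x)|$. Let
$$\mathcal L(\beta)=F(\tilde\beta,x)+\partial_\beta F(\tilde\beta,x)(\beta-\tilde\beta),$$
and let $\beta^+$ minimize $\|\mathcal L\|$ over $\mathcal W$.

If $e\le S^{-C}$ with $C$ large, then (4) shows that the linear part of $\mathcal L$ is bounded below by $S^{-C}$. Taylor's formula gives $\|\mathcal L(\beta(x))\|\le\eta+S^Ce^2$. By (5), $\mathcal W$ contains a point within $\eta$ of $\beta(x)$, so $\|\mathcal L(\beta^+)\|\le S^C(\eta+e^2)$. Thus there is $B=S^C$ such that
$$e\le1/B\quad\Longrightarrow\quad|\beta^+-\beta(x)|\le B(\eta+e^2). \tag{7}$$

**Step 4: continuation.** The path $f(v)=\beta(x_1+e^{-v}(x-x_1))$ is holomorphic and bounded by $S$ within $\rho/8$ of $[0,\infty)$. By Cauchy's estimate, its $\ell$-th differences with step $\Delta$ are at most $S(8\ell\Delta/\rho)^\ell=S8^{-\ell}$. For $v\ge4\ell$, we also have $|f(v)-y_1|\le(2S/\rho)e^{-4\ell}+\tau$.

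Choose $C_1$ so that $2^\ell\ge8BS^2/(\rho\varepsilon)$. Then choose $C_2$ so that $\tau\le8^{-\ell}/2$ and, by (6), $\eta\le8^{-\ell}/(2B)$.

We claim that $|\beta^{(t)}-f(t\Delta)|\le8^{-\ell}$ for all $t$. This holds for $t>T$. If it holds for $t+1,\dots,t+\ell$, then
$$|\tilde\beta-f(t\Delta)|\le2^\ell8^{-\ell}+S8^{-\ell}\le2S4^{-\ell}\le1/B.$$
By (7), the new error is at most $B\eta+4BS^216^{-\ell}\le8^{-\ell}$. This proves the claim, and $t=0$ gives $|\hat\beta(x)-\beta(x)|\le8^{-\ell}\le\varepsilon$.

Finally, for $C_1$ large, Taylor's formula and Assumption 2 give $|\hat\beta(x)-\beta(x)|\le2S|\mathcal R(\hat\beta(x);x)|$. Together with (4), this is the a posteriori bound. ∎

### S3 Proof of Theorem 4.3

We first need a linear estimate that allows constraints such as incompressibility. It combines hole filling (Widman, 1971) with moment conditions as in Målqvist and Peterseim (2014).

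Fix one of the forms $\mathcal B=\mathcal B_x$. Define
$$\mathcal H(t)=\{w\in V:\ \mathcal B(w,v)=0\text{ for all }v\in V\text{ vanishing outside }Q(t)\},$$
$$[w]_t=\min\{\|w'\|:\ w'\in V,\ w'=w\text{ on }Q(t)\cap\Omega\}.$$
This is a Hilbert seminorm, with $\|w\|_{Q(t)}\le[w]_t\le\|w\|$. Membership in $\mathcal H(t)$ depends only on the restriction to $Q(t)$. We identify each class with its representative of least norm.

**Lemma S3.** *For $t\le1$ and $g>0$, the singular values of the natural map $(\mathcal H(t),[\cdot]_t)\to(V,[\cdot]_{te^{-g}})$ satisfy*
$$s_i\le C\exp\{g(C-c\,i^{1/(d+1)})\}.$$

*Proof.* We use two standard facts.

- Since $\Omega$ is a Lipschitz domain, there is $\Lambda$ such that $\|w\|_{L^2(P\cap\Omega)}\le C\xi\|\nabla w\|_{L^2(\Lambda P\cap\Omega)}$ whenever $P$ is a cube of side $\xi\le1$ and $w$ has mean zero on $P\cap\Omega$.
- Let $T_\phi w\in V$ be the nodal interpolant of $\phi w$, where $0\le\phi\le1$. Norm equivalence and the inverse inequality give $\|T_\phi w\|_\omega\le C\|w\|_\omega+C\operatorname{Lip}(\phi)\|w^{\rm pr}\|_{L^2(\omega)}$ on each element $\omega$. Here $w^{\rm pr}$ is the primal part of $w$.

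First let $g\le1$, and fix an integer $k\ge1$. Divide $[te^{-g},t]$ evenly by points $t_0<\dots<t_k$, and let $\Sigma_i=Q(t_i)\setminus Q(t_{i-1})$. Put $\xi=c_1gt/k$ with $c_1$ small. Let $\phi_i$ be a cutoff with Lipschitz constant $1/\xi$ that drops from 1 to 0 in a layer of width $\xi$ in the middle of $\Sigma_i$.

Call an element *large* if its diameter is at least $\xi$. Let $V_0$ consist of the functions that satisfy two conditions:

- they vanish on all large elements meeting $Q(t)$;
- their primal components have mean zero on $P\cap\Omega$ for each cube $P$ of a grid of side $\xi$ that meets $Q(t)$.

By shape regularity, $V_0$ has codimension at most $C(k/g)^d$. Let $Z_i$ be the union of the small elements on which $\phi_i$ is not constant. For $c_1$ small, the $\Lambda$-dilates of the grid cubes meeting $Z_i$ lie in $\Sigma_i$. The two facts then give
$$\|T_{\phi_i}w\|_{Z_i}\le C\|w\|_{\Sigma_i}\qquad(w\in V_0).$$

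Let $w\in\mathcal H(t)\cap V_0$ and $v\in V_0$. Since $T_{\phi_i}v$ vanishes outside $Q(t)$,
$$\mathcal B(T_{\phi_i}w,v)=\mathcal B(T_{\phi_i}w,v)-\mathcal B(w,T_{\phi_i}v).$$
The integrand on the right vanishes outside $Z_i$. So this quantity is at most $C\|w\|_{\Sigma_i}\|v\|$ in absolute value.

Impose on $w$ the further conditions $\mathcal B(T_{\phi_i}w,v)=0$ for all $v\in V_0^\perp$ and all $i\le k$. In total there are at most $C(k/g)^{d+1}$ linear conditions. Assumption 3(c) now gives $\|T_{\phi_i}w\|\le C\|w\|_{\Sigma_i}$. As $T_{\phi_i}w=w$ on $Q(t_{i-1})$,
$$\|w\|^2_{Q(t_{i-1})}\le[w]^2_{t_{i-1}}\le C\big(\|w\|^2_{Q(t_i)}-\|w\|^2_{Q(t_{i-1})}\big).$$
Iterating gives $[w]_{t_0}\le Ce^{-ck}[w]_t$. Hence $s_i\le Ce^{-ck}$ for $i>C(k/g)^{d+1}$. Since also $s_i\le1$, we get $s_i\le C\exp(-cg\,i^{1/(d+1)})$.

For $g>1$, factor the map into $\lceil g\rceil$ maps, each with logarithmic ratio in $[1/2,1]$. Apply the inequality $\prod_{a\le i}s_a(T_1T_2)\le\prod_{a\le i}s_a(T_1)s_a(T_2)$ of Horn (1950), and use $s_i^i\le\prod_{a\le i}s_a$. ∎

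We now prove the theorem. The idea is to expand in powers of the nonlinearity, shrink the cube slightly at each order, and count the resulting monomials. Truncating weighted power series to bound widths follows Cohen and DeVore (2016).

**Step 1: freezing the local inputs.** On $Q(R)$ the coefficients depend only on $z=x_J$, where $|J|=q$. Let $\mathcal B_z$ be the form at the input that equals $z$ on $J$ and zero elsewhere. Its inverse $G_z$ is holomorphic and bounded on a fixed complex neighborhood of $[-1,1]^q$, by Assumption 3(a), (c) and a Neumann series.

For $t\le R$, let $\mathcal N_{z,t}$ be $\mathcal N$ integrated over $Q(t)$ only. By (b), Hölder's inequality and $H^1(\Omega)\subset L^6(\Omega)$, each of its multilinear terms has norm at most $CR^{d/6}$.

Let $u$ be a solution at $x$ with $\|u\|\le M$. The functional $\mu=\mathcal B_zu+\mathcal N_{z,R}(u)$ has norm at most $C$. It annihilates every $v$ that vanishes outside $Q(R)$. For any functional $\mu$ with these two properties, consider
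$$U=G_z\mu-\zeta\,G_z\mathcal N_{z,R}(U),\qquad|\zeta|\le Z:=cR^{-d/6}. \tag{8}$$
The right side is a contraction on a fixed ball of radius larger than $M$. So (8) has a unique solution $U(z,\mu,\zeta)$ there, holomorphic in $(z,\zeta)$. For $C_0$ large we have $Z>1$, and then $u=U(x_J,\mu,1)$.

Interpolate in $z$, with $\mu$ fixed, at $CL^q$ Chebyshev nodes. It then suffices to prove the following for each fixed real $z$: all the functions $U(z,\mu,1)$ are approximated on $Q(Re^{-g})$, within $e^{-CL}$, by one space of dimension $\exp\{C'(L/g)^\gamma\}$. We drop $z$ from the notation.

**Step 2: a representation on shrinking cubes.** Write $U(\zeta)=\sum_{j\ge0}\zeta^jU_j$, and let $\{\cdot\}_j$ denote the coefficient of $\zeta^j$. Put
$$g_j=\frac{g}{2(j+1)^2},\qquad t_0=R,\qquad t_{j+1}=t_je^{-g_j}.$$
Then $t_j>Re^{-g}$ for all $j$. Define
$$k_j=\big\{U(\zeta)+\zeta G\mathcal N_{t_j}(U(\zeta))\big\}_j .$$
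Equation (8) gives $k_j\in\mathcal H(t_j)$, and Cauchy's estimate gives $\|k_j\|\le CZ^{-j}$.

By Lemma S3 and the singular value decomposition, there are vectors $e_{ji}\in V$, independent of $\mu$, such that
$$k_j=\sum_ic_{ji}e_{ji}\ \text{ on }Q(t_{j+1}),\qquad|c_{ji}|\le CZ^{-j},\qquad\|e_{ji}\|\le Ce^{g_j(C-c_2i^{1/(d+1)})}.$$

Define $V$-valued polynomials in indeterminates $X=(X_{ji})$ recursively by
$$P_j(X)=\sum_iX_{ji}e_{ji}-\Big\{\zeta G\mathcal N_{t_j}\Big(\sum_{a<j}\zeta^aP_a(X)\Big)\Big\}_j. \tag{9}$$
They do not depend on $\mu$. The last term in (9) uses only the restrictions of the $P_a$ to $Q(t_j)$, and $Q(t_j)\subset Q(t_{a+1})$ for $a<j$. By induction, $P_j(c)=U_j$ on $Q(t_{j+1})$. Hence
$$U(1)=\sum_jP_j(c)\quad\text{on }Q(Re^{-g}).$$

**Step 3: a weighted bound.** Put $c_3=c_2/4$ and
$$w_{ji}=j+1+\frac{i^{1/(d+1)}}{(j+1)^2},\qquad\varrho_{ji}=CZ^{-j}e^{c_3gw_{ji}},$$
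so that $|c_{ji}|\le\varrho_{ji}e^{-c_3gw_{ji}}$. For $C_0$ large we have $Z\ge2e^{c_3g}$. Summing first over $i$ then gives
$$Y:=\sum_{j,i}\varrho_{ji}\|e_{ji}\|\le Ce^{Cg}\sum_j2^{-j}(j+1)^{2d+2}\le e^{C_4g},$$
where $C_4$ does not depend on $C_0$.

For $P=\sum_\alpha p_\alpha X^\alpha$, write $\|P\|_\varrho=\sum_\alpha\|p_\alpha\|\varrho^\alpha$. Let $y_k=\sum_{j\le k}\|P_j\|_\varrho$. By (9) and multilinearity,
$$y_0\le Y,\qquad y_k\le Y+CR^{d/6}(1+y_{k-1})^4.$$
Since $R\le e^{-C_0g}$, a large $C_0$ ensures by induction that $y_k\le Y+1$ for all $k$. Thus the series $\sum_jP_j=\sum_\alpha p_\alpha X^\alpha$ satisfies $\sum_\alpha\|p_\alpha\|\varrho^\alpha\le e^{Cg}$. For any $A>0$, it follows that
$$\Big\|U(1)-\sum_{\langle w,\alpha\rangle\le A}c^\alpha p_\alpha\Big\|_{Q(Re^{-g})}\le e^{Cg-c_3gA}.$$
As $L\ge g$, the choice $A=CL/g$ gives the required accuracy.

**Step 4: counting.** Put $D=3d+4$. At most $y^D$ pairs $(j,i)$ have $w_{ji}\le y$. Hence $\sum_{j,i}e^{-\theta w_{ji}}\le D!\,\theta^{-D}$ for every $\theta>0$. Therefore
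$$\log\#\{\alpha:\langle w,\alpha\rangle\le A\}\le\theta A+\sum_{k\ge1}\frac1k\sum_{j,i}e^{-k\theta w_{ji}}\le\theta A+C\theta^{-D}.$$
Taking $\theta=A^{-1/(D+1)}$ bounds the number of retained vectors $p_\alpha$ by $\exp(CA^\gamma)$. ∎

### S4 Proofs of Theorem 4.4 and Corollary 5.1

We use the holomorphic implicit function theorem in a quantitative form, as in Chkifa et al. (2015).

**Lemma S4.** *Let $\mathcal R(u;x)=\mathcal Lu+\mathcal R_1(u;x)$ act between finite-dimensional normed spaces, with $\mathcal L$ linear. Suppose that $\mathcal R_1$ is holomorphic and bounded by $M'$ for $\|u\|<M+1$ and $x\in\chi_\rho$. Let $u(x)$ be a continuous solution branch on $\chi$, with $\|u(x)\|\le M$ and $\|\partial_u\mathcal R(u(x);x)^{-1}\|\le M$. Then $u$ has a holomorphic extension to $\chi_{\rho'}$ bounded by $M+1$, where $\rho'$ depends only on $M,M',\rho$.*

*Proof.* Fix $x_0\in\chi$, and let $\mathcal J=\partial_u\mathcal R(u(x_0);x_0)$. By Cauchy's estimates for $\mathcal R_1$, the map $u\mapsto u-\mathcal J^{-1}\mathcal R(u;x)$ is a contraction of a fixed small ball about $u(x_0)$ whenever $\|x-x_0\|_\infty<\rho'$. Its fixed point is holomorphic in $x$. By continuity, it equals the branch at points of $\chi$. The local extensions agree on overlaps by the identity theorem. ∎

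**Proof of Theorem 4.4.** Lemma S4 applies to (2). On a quasi-uniform mesh, the norms of $V$ and $V'$ are equivalent to the Euclidean norms up to factors $N^C$. Also $p\le CN$. After decreasing $\rho$, Assumptions 1 and 2 therefore hold for the clusters below, with $r=4$ and $S=N^C$.

We apply Theorem 4.1 with $\varepsilon=N^{-b-C}$. Thus $\ell\asymp\log N$ and $L\asymp\log N\log2p$. Set
$$g=\max\Big\{1,\frac{a\log N}{d(C_0+1)}\Big\},\qquad R=\tfrac12p^{-1/d}e^{-C_0g},\qquad H=\tfrac12Re^{-g}.$$
Then $H^{-d}\le CpN^a$.

If $H<h$, use single-node clusters. In this case $K=N\le CH^{-d}$, and $m(L)$ is bounded.

If $H\ge h$, group the nodes by the cubes of a grid of side $H$, so that $K\le CH^{-d}$. The elements touching a cluster lie in the concentric cube $Q(2H)=Q(Re^{-g})$. Apply Theorem 4.3 with $L+C\log N$ in place of $L$, to absorb the change of norm. Since $(L+C\log N)/g\le C\log2p$, we obtain
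$$m(L)\le C(\log N)^C\exp\{C(\log2p)^\gamma\}.$$

Theorem 4.1 now gives the error bound. Each $D_k$ meets a bounded number of clusters, and $\sum_k|D_k|\le CN$. Hence the Gram matrices and the kernel matrix factorizations cost $O(Nn^2+Kn^3)$. Each of the $O(\log^2N)$ least squares problems can be formed and solved in $O((Kn)^3)$ operations. ∎

**Proof of Corollary 5.1.** The equations are local and quadratic, so Assumption 1 holds. Let $X$ be the space of sequences of discretely divergence-free velocities, with norm
$$\|u\|_X^2=\max_t\|u^t\|_2^2+\Delta t\sum_t\|\nabla u^t\|_2^2.$$
Each time step is a coercive linear problem. So the solution is unique and continuous in $x$, and the energy estimate gives $\|u(x)\|_X\le C$.

Sum the equations with weight $\Delta t$ to obtain a map $X\to X'$. The time difference is linear and independent of $x$. By Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$, the other terms are holomorphic and bounded as required in Lemma S4.

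Let $w$ solve the linearized equations with right side $\mu\in X'$. Test with $w^t$ and use $\mathfrak b(u^{t-1},w^t,w^t)=0$. For every time level $k$,
$$\tfrac12\|w^k\|_2^2+\sum_{t\le k}\Big(\tfrac12\|w^t-w^{t-1}\|_2^2+\nu_0\Delta t\|\nabla w^t\|_2^2\Big)\le\|\mu\|_{X'}\|w\|_X+\Delta t\sum_{t\le k}|\mathfrak b(w^{t-1},u^t,w^t)|.$$

Put $\alpha_t=\Delta t(\|\nabla u^t\|_2^2+\|u^t\|_4^4)$, so that $\sum_t\alpha_t\le C$. Ladyzhenskaya's and Young's inequalities give
$$\Delta t\,|\mathfrak b(w^{t-1},u^t,w^t)|\le\tfrac{\nu_0}4\Delta t\big(\|\nabla w^{t-1}\|_2^2+\|\nabla w^t\|_2^2\big)+C\alpha_t\|w^{t-1}\|_2\big(\|w^{t-1}\|_2+\|w^t\|_2\big).$$
The last term is at most $\frac12\|w^t-w^{t-1}\|_2^2+C(\alpha_t+\alpha_t^2)\|w^{t-1}\|_2^2$. The discrete Gronwall inequality now yields $\|w\|_X\le C\|\mu\|_{X'}$.

Lemma S4 gives the holomorphic extension of the velocity, with a radius independent of $N$ and $p$. The discrete inf-sup condition recovers the pressure by a fixed linear map from the momentum residual, and it lifts any right side in the divergence equation. Both operations cost at most a factor $N^C$. This proves Assumption 2, and Corollary 4.2 applies. ∎

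### S5 Proof of Proposition 4.5

Divide $(0,1)$ into $p$ equal cells. Use piecewise linear elements on a uniform mesh containing the multiples of $1/(2p)$, with zero boundary values and $\Phi(z,z')=1+z\cdot z'$.

*Part 1.* Let $b_j$ be the hat function on cell $j$ with slopes $\pm1$. The problem $\int u'v'=\sum_jx_j\int b_j'v'$ has the solution $u=\sum_jx_jb_j$. In the energy norm, the $b_j$ are orthogonal with squared norm $1/p$. For independent random signs $x_j$, the mean squared distance from $u$ to a subspace of dimension at most $p/2$ is therefore at least $1/2$.

*Part 2.* Consider $-(Au')'=\sum_j\theta_jx_j\mathbf 1_{\text{cell }j}$, where $j$ runs over the $p/8$ cells in $(1/8,1/4)$ and $|\theta_j|\le1$. Let $A=1$ on $(0,1/2)$, and let $A$ equal either 1 or 2 on $(1/2,1)$. The finite element solution is exact at the nodes.

On $[1/4,1]$, the solution is a fixed function times
$$l_\theta(x)=\sum_j\theta_jx_j\int_{\text{cell }j}s\,ds.$$
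Its value at $1/2$ is $l_\theta(x)/2$ or $l_\theta(x)/3$ for the two choices of $A$.

Given the design, take for $\theta$ a vertex of the polytope $\{\|\theta\|_\infty\le1,\ l_\theta(x_i)=0\text{ for all }i\}$. At least $p/16$ of its coordinates are $\pm1$. Every training solution vanishes on $[1/4,1]$, so both choices of $A$ produce the same data.

At $x=\operatorname{sign}\theta$ we have $l_\theta(x)\ge1/128$. The two solutions then differ at $1/2$ by at least $1/768$, and any predictor errs by at least half of this for one of them. ∎
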